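\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{st}{Statement}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemm}{Lemma}[section]
\newtheorem{Defin}{Definition}[section]
\newenvironment{demo}{{\bf Proof: }}{\hfill $\diamond$\medskip}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large On Large Scale Geometry of Homeomorphism Groups of Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the identity component of the homeomorphism group of a lens space, in particular of $\mathbb{R}P^3$, is coarsely bounded: every element is a product of at most $C/\eps$ homeomorphisms moving points less than $\eps$. Hence this group is strongly bounded, and all its elements of infinite order are distorted. We also show that every closed 3-manifold with infinite fundamental group carries an undistorted diffeomorphism whose iterates have uniformly bounded displacement in the universal cover. This gives a negative answer to a question of Mann and Rosendal.
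\end{abstract}

\section{Introduction and The Statement of Results}

The large scale study of homeomorphism groups began with the spheres. C.~Rosendal~\cite{Ro1} proved that the homeomorphism group of $S^n$ is coarsely bounded (has property (OB)), that is, all its continuous isometric actions have bounded orbits. D.~Calegari, M.~Freedman and Y.~de~Cornulier~\cite{CF} removed the assumption of continuity and showed that every homeomorphism of $S^n$ of infinite order is distorted. Later K.~Mann and C.~Rosendal~\cite{MR} equipped the identity component $\HH(M)$ of the homeomorphism group of any compact manifold $M$ with a canonical quasi-isometry type. It is represented by the following norm.

\begin{Defin}
Let $\UU$ be a finite cover of a closed manifold $M$ by embedded open balls. The fragmentation norm $\|f\|_\UU$ of $f\in\HH(M)$ is the least $k$ such that $f$ is a product of $k$ homeomorphisms, each supported in a ball of $\UU$.
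\end{Defin}

The group $\HH(M)$ is coarsely bounded exactly when this norm is bounded. It is essential that the balls are fixed in advance. If arbitrary balls are allowed, one gets the smaller, conjugation-invariant norm studied by D.~Burago, S.~Ivanov and L.~Polterovich~\cite{BIP}.

Let $\tilde f$ be a lift of $f$ to the universal cover, and let $D$ be a compact fundamental domain. The diameter of $\tilde f(D)$ gives an affine lower bound for $\|f\|_\UU$. It follows that $\HH(M)$ is unbounded if $\dim M\geq2$ and $\pi_1(M)$ is infinite~\cite{MR}. E.~Militon~\cite{Mi} obtained a converse estimate for surfaces. Mann and Rosendal asked whether that estimate holds in dimensions $n\geq3$, and what happens when the fundamental group is finite~\cite[Questions 24, 25]{MR}. In the recent paper~\cite[Example 6]{Ro2} the second problem is recorded as open for the closed manifolds with finite fundamental group other than spheres.

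The present paper deals with both questions in dimension three. Fix a Riemannian metric on a closed connected manifold $M$ and a number $\eps>0$. Call an element of $\HH(M)$ {\it small} if it moves every point less than $\eps$. Denote by $|f|_\eps$ the least number of small factors whose product is $f$. It is finite because $\HH(M)$ is connected. Coarse boundedness means that $|\cdot|_\eps$ is bounded for every $\eps$.

\begin{Th}\label{main}
Let $M$ be a lens space $L(p,q)$ with the round metric. There is a constant $C$ such that $|f|_\eps\leq C/\eps$ for all $f\in\HH(M)$ and all $\eps\in(0,1]$. In particular, $\HH(M)$ is coarsely bounded.
\end{Th}

An element $f$ of infinite order is {\it distorted} if it lies in a finitely generated subgroup in which the word length of $f^N$ is $o(N)$.

\begin{Cor}\label{cons}
Let $M$ be a lens space. Then:
\begin{enumerate}
\item[$1)$] the norm $\|\cdot\|_\UU$ is bounded for every $\UU$;
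\item[$2)$] $\HH(M)$ is strongly bounded, that is, every isometric action of it on a metric space, continuous or not, has bounded orbits;
\item[$3)$] every element of infinite order in $\HH(M)$ is distorted.
\end{enumerate}
\end{Cor}

The next result shows that Militon's estimate fails on every closed 3-manifold with infinite fundamental group. Let $E$ be the Banach space of continuous functions on $[0,1]$ that vanish at $1$.

\begin{Th}\label{second}
Let $M$ be a closed connected 3-manifold with infinite fundamental group. There are a homomorphism $E\to\HH(M)$, $\beta\mapsto f_\beta$, and a constant $C>0$ such that for all $\beta\in E$:
\begin{enumerate}
\item[$1)$] a lift of $f_\beta$ moves every point of the universal cover by at most $C$;
\item[$2)$] $C^{-1}\|\beta\|_\infty-C\leq\|f_\beta\|_\UU\leq C\|\beta\|_\infty+C$.
\end{enumerate}
For $\beta\neq0$ the element $f_\beta$ is undistorted. If $\beta$ is smooth and constant near $0$ and near $1$, then $f_\beta$ is the time-one map of a smooth flow.
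\end{Th}

By the elliptization theorem, the only closed 3-manifolds not covered by these theorems are those with finite non-cyclic fundamental group. We do not decide whether $\HH(M)$ is coarsely bounded for them.

The plan of the proof resembles that of the classification of Morse--Smale diffeomorphisms of $S^n$ by V.~Grines, E.~Gurevich, O.~Pochinka and D.~Malyshev~\cite{GGPM}. They reduce an $n$-dimensional problem to the position of curves in $\mathbb{B}^{n-1}\times\mathbb{S}^1$. Then they straighten the curves one at a time, each in the complement of the preceding ones, so that only the winding numbers remain. Their second step requires $n\geq4$. We make a reduction of the same kind, from homeomorphisms to arcs. We then observe that the second step survives for $n=3$ if the curve is an arc transverse to the meridian discs. Such an arc is straightened one turn after another, as in Artin's combing of braids~\cite{Ar}, by a map preserving every meridian disc, and these maps have bounded norm. To make an arc transverse we use Alexander's trick~\cite{Al} in its version for grid diagrams~\cite{Cr,BGH}.

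Theorem~\ref{second} rests on the failure of the second step for closed curves when $n=3$. Its invariant is a twisting number in an annulus, in the spirit of the annular projections of~\cite{MM} and of the fine curve graph of~\cite{BHW}.

The paper is organized as follows. Section~\ref{aux} lists the auxiliary results, and Section~\ref{pf} derives Theorem~\ref{main} and Corollary~\ref{cons} from them. The three lemmas that need separate constructions are proved in Section~\ref{facts}. Section~\ref{undist} contains the proof of Theorem~\ref{second} and uses only Statement~\ref{MRst} from the rest of the text.

\section{Auxiliary results}\label{aux}

\subsection{The shrinking number of a compact set}

In this subsection $M$ is any closed connected smooth 3-manifold. We fix $\eps$ and write $|f|$ for $|f|_\eps$. Clearly $|f^{-1}|=|f|$ and $|fg|\leq|f|+|g|$. A {\it $j$-cube} is the image of a smooth embedding $[0,1]^j\to M$, and a {\it smooth arc} is a 1-cube.

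We use three known facts. The first is proved in~\cite[Section 2]{MR} by means of the fragmentation lemma of~\cite{EK}.

\begin{st}\label{MRst}
For every $\UU$ and every sufficiently small $\eps$, the norms $\|\cdot\|_\UU$ and $|\cdot|_\eps$ are bi-Lipschitz equivalent.
\end{st}

By~\cite{BIP}, every conjugation-invariant norm on the identity component ${\rm Diff}_0(M)$ of the diffeomorphism group of a closed 3-manifold is bounded. Applied to the word norm with respect to the elements supported in 3-cubes, this gives the second fact.

\begin{st}\label{BIPst}
There is a number $N=N(M)$ such that every element of ${\rm Diff}_0(M)$ is a product of $N$ elements of ${\rm Diff}_0(M)$, each supported in some 3-cube.
\end{st}

Homeomorphisms of $M$ are uniform limits of diffeomorphisms~\cite{Mu}. The group $\HH(M)$ is open in the homeomorphism group~\cite{EK}, and a diffeomorphism lying in $\HH(M)$ belongs to ${\rm Diff}_0(M)$~\cite{Ce}. This gives the third fact.

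\begin{st}\label{dense}
${\rm Diff}_0(M)$ is dense in $\HH(M)$ in the uniform topology.
\end{st}

The cubes in Statement~\ref{BIPst} depend on the diffeomorphism and can be arbitrarily tangled. We measure this as follows.

\begin{Defin}
The shrinking number of a compact set $X\subset M$ is
$$\kappa(X)=\inf\{|h| : h\in\HH(M),\ {\rm diam}\,h(X)<\eps\}.$$
For $j=1,2,3$ let $\kappa_j\leq\infty$ be the supremum of $\kappa(X)$ over all finite disjoint unions $X$ of $j$-cubes.
\end{Defin}

Finitely many disjoint smooth arcs always lie in one smooth arc. So $\kappa_1$ is also the supremum of $\kappa$ over single smooth arcs.

\begin{Prop}\label{kappa}
Let $X\subset M$ be compact and let $g\in\HH(M)$.
\begin{enumerate}
\item[$1)$] $\kappa(X)\leq|g|+\kappa(g(X))$.
\item[$2)$] $X$ has a neighborhood in which every compact set $Y$ satisfies $\kappa(Y)\leq\kappa(X)$.
\item[$3)$] If $g$ is supported in $X$, then $|g|\leq2\kappa(X)+1$.
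\end{enumerate}
\end{Prop}
\begin{demo}
Item 1) is clear. For the other items we may assume $\kappa(X)<\infty$. Take $h$ with $|h|=\kappa(X)$ and ${\rm diam}\,h(X)<\eps$. The last inequality persists for a neighborhood of $X$, which gives 2). In item 3) the map $hgh^{-1}$ is supported in $h(X)$, so it is small.
\end{demo}

The following lemma is proved in Section~\ref{cubes}.

\begin{Lemm}\label{slab}
$\kappa_{j+1}\leq5\kappa_j+6$ for $j=1,2$.
\end{Lemm}

\begin{Cor}\label{reduce}
For every $f\in\HH(M)$ we have $|f|\leq N(50\kappa_1+73)+1$, where $N$ is the number from Statement~\ref{BIPst}.
\end{Cor}
\begin{demo}
By Statement~\ref{dense}, $f$ is the product of a small element and an element of ${\rm Diff}_0(M)$. The latter is a product of $N$ elements supported in 3-cubes. By Proposition~\ref{kappa} each of them has norm at most $2\kappa_3+1$. Finally, $\kappa_3\leq25\kappa_1+36$ by Lemma~\ref{slab}.
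\end{demo}

Every smooth arc can be made short by an isotopy. Hence $\HH(M)$ is coarsely bounded if and only if $\kappa_1<\infty$ for every $\eps$.

\subsection{Radial and meridional maps of a lens space}

From now until the end of Section~\ref{lens-last}, except in Section~\ref{cubes}, $M$ is the lens space $L(p,q)$, where $p$ and $q$ are coprime. Write a point of $S^3\subset\mathbb{C}^2$ as $(\cos r\,e^{i\varphi},\sin r\,e^{i\psi})$ with $0\leq r\leq\pi/2$. The round metric is
$$dr^2+\cos^2r\,d\varphi^2+\sin^2r\,d\psi^2,$$
and $M$ is the quotient of $S^3$ by the map
$$(\varphi,\psi)\mapsto(\varphi+2\pi/p,\ \psi+2\pi q/p).$$
Let $T$ be the quotient of the $(\varphi,\psi)$-torus by the same map. The circles $\mathcal{A}=\{r=0\}$ and $\mathcal{R}=\{r=\pi/2\}$ are the attractor and the repeller of the descending gradient flow of $\sin^2r$. Their complement is $(0,\pi/2)\times T$.

The function $\varphi$ is defined modulo $2\pi/p$ on $M\setminus\mathcal{R}$. Its level sets are open discs centered on $\mathcal{A}$, which we call {\it $\varphi$-discs}. The formulas
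$$\theta=p\varphi,\qquad u=\sin r\,e^{i(\psi-q\varphi)}$$
identify $M\setminus\mathcal{R}$ with the solid torus $(\mathbb{R}/2\pi\mathbb{Z})\times\mathbb{D}$, where $\mathbb{D}$ is the open unit disc. The $\varphi$-discs become its meridian discs. In the same way, $M\setminus\mathcal{A}$ is a solid torus whose meridian discs are the level sets of $\psi$. We call them {\it $\psi$-discs}.

\begin{Defin}
A radial map is a homeomorphism of $M$ of the form $(r,x)\mapsto(\sigma_x(r),x)$, where $\sigma_x$, $x\in T$, is a continuous family of increasing homeomorphisms of $[0,\pi/2]$.

A $\varphi$-map is an element of $\HH(M)$ that has compact support in $M\setminus\mathcal{R}$ and takes every $\varphi$-disc to itself. A $\psi$-map is an element of $\HH(M)$ that has compact support in $M\setminus\mathcal{A}$ and takes every $\psi$-disc to itself.
\end{Defin}

Put $k=\lfloor\pi/(2\eps)\rfloor+1$.

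\begin{Prop}\label{cheap}
A radial map has norm at most $k$. A $\varphi$-map or a $\psi$-map has norm at most $2k+1$.
\end{Prop}
\begin{demo}
Let $R$ be a radial map. Denote by $R_t$, $t\in[0,1]$, the radial map given by the functions $(1-t)r+t\sigma_x(r)$. It is an isotopy from the identity to $R$. Each $R_{j/k}R_{(j-1)/k}^{-1}$ moves points at most $\pi/(2k)<\eps$, so $|R|\leq k$.

Let $g$ be a $\varphi$-map. Choose a radial map $R$ that carries the support of $g$ into $\{r<\eps/2\}$. Radial maps preserve the $\varphi$-discs, so $RgR^{-1}$ is a $\varphi$-map supported in $\{r<\eps/2\}$. Two points of this set that lie in one $\varphi$-disc are at distance less than $\eps$. Hence $RgR^{-1}$ is small, and $|g|\leq2k+1$. For a $\psi$-map, push the support towards $\mathcal{R}$ instead.
\end{demo}

\subsection{Monotone arcs}

\begin{Defin}
A monotone arc over an interval $[s_0,s_1]\subset\mathbb{R}$ is a smooth embedding $\gamma:[s_0,s_1]\to M\setminus\mathcal{R}$ such that $\theta(\gamma(s))=s$ modulo $2\pi$.
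\end{Defin}

The interval may be arbitrarily long. The next two lemmas are proved in Sections~\ref{braid} and~\ref{lens-last}.

\begin{Lemm}\label{mono}
For every smooth arc $\alpha\subset M$ there is $h\in\HH(M)$ such that $|h|\leq3k+3$ and $h(\alpha)$ is the image of a monotone arc.
\end{Lemm}

\begin{Lemm}\label{comb}
For any two monotone arcs $\gamma,\gamma'$ over the same interval there is a $\varphi$-map $g$ such that $g\gamma=\gamma'$.
\end{Lemm}

\section{Coarse boundedness for lens spaces}\label{pf}

{\bf Proof of Theorem~\ref{main}.}

Let $\alpha$ be a smooth arc. By Lemma~\ref{mono} there is $h_1$ with $|h_1|\leq3k+3$ that carries $\alpha$ onto a monotone arc $\gamma$ over some interval $[s_0,s_1]$.

Choose a smooth function $\rho:[s_0,s_1]\to(0,\pi/2)$ with positive derivative. Define a spiral $\gamma'$ by
$$r=\rho(s),\qquad\varphi=s/p,\qquad\psi=0.$$
It is embedded because $\rho$ is injective, so it is a monotone arc over $[s_0,s_1]$. By Lemma~\ref{comb} there is a $\varphi$-map $h_2$ with $h_2\gamma=\gamma'$.

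Choose a smooth function $\tau$ with compact support in $(0,\pi/2)$ such that $\tau(\rho(s))=s/p$. Put
$$h_3(r,\varphi,\psi)=(r,\ \varphi-\tau(r),\ \psi).$$
This map commutes with the translations of the torus, so it is defined on $M$. Scaling $\tau$ joins it to the identity. Thus $h_3$ is a $\psi$-map, however large $\tau$ may be. It carries $\gamma'$ into the segment $\{\varphi=\psi=0,\ 0<r<\pi/2\}$. A radial map $h_4$ then makes the image shorter than $\eps$.

By Proposition~\ref{cheap},
$$\kappa(\alpha)\leq|h_4h_3h_2h_1|\leq k+2(2k+1)+(3k+3)=8k+5.$$
So $\kappa_1\leq8k+5$, and Corollary~\ref{reduce} gives
$$|f|\leq N(400k+323)+1\qquad\text{for all } f\in\HH(M).$$
The number $N$ does not depend on $\eps$, and $k\leq3/\eps$ for $\eps\leq1$. The theorem follows. \hfill$\diamond$

\medskip
{\bf Proof of Corollary~\ref{cons}.}

Item 1) follows from Theorem~\ref{main} and Statement~\ref{MRst}.

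N.~Vlamis~\cite[Theorem 4.5 and its proof]{Vl} showed that, for a closed manifold, the generating set of $\HH(M)$ used in~\cite{MR} has bounded orbits in every isometric action of $\HH(M)$. By Theorem~\ref{main} and item 1), the whole group is a finite power of this set. This proves 2).

By a theorem of Militon (see~\cite{Mi} and~\cite[Section 2.4]{MR}), an element $f$ of infinite order is distorted if $\|f^m\|_\UU\log\|f^m\|_\UU=o(m)$. So 3) follows from 1). \hfill$\diamond$

\section{Proof of Auxiliary Facts}\label{facts}

\subsection{From Arcs to Cubes}\label{cubes}

Here we prove Lemma~\ref{slab}. Assume that $\kappa_j<\infty$, and let $X$ be a finite disjoint union of $(j+1)$-cubes. The cubes lie in pairwise disjoint smooth charts with coordinates $(x,y,z)$, in which each of them has the form $[0,1]^2\times Z$. Here $Z=\{0\}$ for $j=1$ and $Z=[0,1]$ for $j=2$. All the constructions below are made in all these charts at once.

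Take a small $\delta>0$, and let $Z_\delta$ be the closed $\delta$-neighborhood of $Z$ in $\mathbb{R}$. Let $\chi$ be a smooth function equal to $1$ on the cube and supported in $[-\delta,1+\delta]^2\times Z_\delta$. Denote by $\xi^t$ the flow of the field
$$\xi=-y\chi\,\partial_y.$$
On $X$ this flow multiplies $y$ by $e^{-t}$. So for large $t$ it carries $X$ into any given neighborhood of the faces $\{y=0\}$, which form a disjoint union of $j$-cubes. By item 2) of Proposition~\ref{kappa}, we can fix $t$ such that
$$\kappa(\xi^t(X))\leq\kappa_j.$$
It remains to bound $|\xi^t|$.

For $m\in\mathbb{Z}$ put $I_m=[m\delta-\frac23\delta,\ m\delta+\frac23\delta]$. Choose a smooth partition of unity $\lambda_0(x)+\lambda_1(x)=1$, where $\lambda_i$ is supported in the union of the intervals $I_m$ with $m\equiv i$ modulo 2. The coordinate $x$ is constant along $\xi$, so the fields $\lambda_0\xi$ and $\lambda_1\xi$ commute. Hence their flows satisfy $\xi^t=\xi_0^t\xi_1^t$. The map $\xi_i^t$ is supported in the union $Y_i$ of the pairwise disjoint boxes
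$$I_m\times[-\delta,1+\delta]\times Z_\delta,\qquad m\equiv i\ ({\rm mod}\ 2),\quad I_m\cap[-\delta,1+\delta]\neq\emptyset.$$

Each box has a middle $j$-cube. It is given by $x=m\delta$ if $j=2$, and by $x=m\delta$, $z=0$ if $j=1$. Consider on the box the field $-(x-m\delta)\partial_x$, and add $-z\partial_z$ to it if $j=1$. Cut these fields off inside slightly larger boxes that are still disjoint. The resulting flow carries $Y_i$ into any given neighborhood of the union of the middle cubes. At all times it changes each coordinate by at most $2\delta$. So it consists of small maps, provided that $\delta$ was chosen small enough for the given charts.

By Proposition~\ref{kappa} we get $\kappa(Y_i)\leq\kappa_j+1$, and therefore $|\xi_i^t|\leq2\kappa_j+3$. Consequently,
$$\kappa(X)\leq|\xi_0^t|+|\xi_1^t|+\kappa(\xi^t(X))\leq5\kappa_j+6.$$
The lemma is proved.

\subsection{Making an Arc Monotone}\label{braid}

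Here we prove Lemma~\ref{mono}. Orient $\alpha$. Call an oriented segment in $T$ {\it flat} if $\psi$ is constant along it, and {\it rising} if $\varphi$ strictly increases along it.

\medskip
{\it Step 1: a grid diagram.} After an arbitrarily small isotopy, $\alpha$ misses $\mathcal{A}\cup\mathcal{R}$ and its projection to $T$ is a generic diagram. This means an immersed arc with finitely many transverse double points, none of them at an end. At a crossing, the strand with the greater value of $r$ is called the upper one.

We claim that an isotopy $e_t$ of $T$ with arbitrarily short tracks turns the diagram into a polygonal line with the following properties:
\begin{enumerate}
\item[(a)] the edges are alternately rising and flat, and the first and the last ones are rising;
\item[(b)] different flat edges lie on different level circles of $\psi$;
\item[(c)] each crossing is an interior point of a flat edge and of a rising edge, and the flat edge is the upper one.
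\end{enumerate}

Mark the crossings, the two ends, and enough further points to cut the diagram into short simple arcs. In disjoint small discs about the marked points, make the strands parallel to the axes. We do it so that the upper strand of each crossing is parallel to the $\varphi$-axis, while the lower strand and the two ends are parallel to the $\psi$-axis. Enclose what remains of each short arc in a small disc of its own. In that disc, replace it by a simple polygonal arc with the same ends and with sides parallel to the axes. Both operations are isotopies supported in disjoint small discs.

Now translate the flat edges slightly to obtain (b). Then shift the terminal point of each of the other edges slightly in the positive direction of $\varphi$, which makes these edges rising. The claim is proved.

Extend $e_t$ to $M$ by $(r,x)\mapsto(r,e_{\mu(r)}(x))$. Here $\mu:[0,\pi/2]\to[0,1]$ is continuous, vanishes near the ends, and equals $1$ at all values of $r$ taken on the arc. The whole of Step 1 is performed by one small map.

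\medskip
{\it Step 2: the heights.} Write the arc as $(r(t),x(t))$. Choose a continuous piecewise linear function $r'(t)$ that equals $\pi/4$ on the rising edges and lies in $(\pi/4,\pi/2)$ in the interiors of the flat ones. By (c), the functions $r$ and $r'$ order the two strands of each crossing in the same way.

There is a radial map with $\sigma_{x(t)}(r(t))=r'(t)$. Indeed, near any point of $T$ there are at most two strands. Extend their old and new heights to continuous functions near this point, and define $\sigma_x$ by piecewise linear interpolation. The conditions on $\sigma_x$ are convex, so a partition of unity on $T$ patches the local solutions together. Apply this radial map. Its norm is at most $k$.

\medskip
{\it Step 3: the flat edges.} The solid torus $W=\{r\geq\pi/4\}$ is fibered by the closed discs in which it meets the $\psi$-discs. The rising edges now lie on $\partial W$. The parts $a_1,\dots,a_l$ of the arc over the flat edges are properly embedded in discs $\Delta_1,\dots,\Delta_l$ of this fibration. By (b), these discs are distinct.

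In $\Delta_i\setminus\mathcal{R}$ choose a smooth properly embedded arc $a_i'$, with the same initial and terminal points as $a_i$, along which $\varphi$ has positive derivative. To get it, follow $\partial\Delta_i$ in the positive direction from the first point to the second, and push the interior of this path slightly inside.

Two properly embedded arcs in a disc with the same ends are ambient isotopic relative to the boundary. Take such an isotopy from $a_i$ to $a_i'$ in each $\Delta_i$, and taper it off in the neighboring discs, using disjoint intervals of values of $\psi$ for different $i$. Extend by the identity outside $W$. We obtain one $\psi$-map that fixes the rising edges and takes every $a_i$ to $a_i'$. Its norm is at most $2k+1$.

\medskip
{\it Step 4: the corners.} The arc is now piecewise smooth, it misses $\mathcal{R}$, and $\theta$ has positive derivative on each piece. Rounding the corners is done by one small map, supported in disjoint small balls, and gives the image of a monotone arc.

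The total norm is at most $1+k+(2k+1)+1=3k+3$. The lemma is proved.

\subsection{Straightening of Monotone Arcs}\label{lens-last}

Here we prove Lemma~\ref{comb}. Note first that a smooth family of monotone arcs over a fixed interval is realized by an isotopy of $\varphi$-maps. Indeed, the velocity of the family is tangent to the $\varphi$-discs. So it extends to a time-dependent vector field that is tangent to these discs and has compact support in $M\setminus\mathcal{R}$. Note also that the $\varphi$-maps form a group, and that smooth $\varphi$-maps take monotone arcs to monotone arcs.

Over an interval of length at most $1$, monotone arcs are just sections of the projection $\theta$. Any two of them are joined by a linear homotopy in the coordinate $u$. So we may assume that $s_1>s_0+1$ and that $\gamma=\gamma'$ on $[s_0,s_0+1]$.

Suppose that $\gamma=\gamma'$ on $[s_0,c]$, where $s_0+1\leq c<s_1$. Put $c'=\min(c+1,s_1)$ and $J=[c-1,c']$. It suffices to join the restrictions of $\gamma$ and $\gamma'$ to $[s_0,c']$ by a smooth family of monotone arcs. After a smooth $\varphi$-map the two arcs will then agree on $[s_0,c']$, and finitely many such steps finish the proof.

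Prolong $\gamma$ and $\gamma'$ backwards, in the same way, to monotone arcs over $[s_0-2,s_1]$. This is possible by general position. For each integer $i\geq1$ with $c'-2\pi i\geq s_0$, consider the {\it old strand}
$$s\mapsto\gamma(s-2\pi i),\qquad s\in J.$$
It is defined on all of $J$, because $J$ has length at most $2$. It is common to $\gamma$ and $\gamma'$, and it is disjoint from $\gamma(J)$ and $\gamma'(J)$. The old strands contain every point of $\gamma([s_0,c-1))$ that lies over $J$.

Choose a smooth vector field on $M\setminus\mathcal{R}$ along which $\theta$ has derivative $1$, which is tangent to $\gamma|_{[s_0-2,c]}$, and which equals $\partial_\theta$ outside a compact set. Its flow identifies the part of the solid torus over $J$ with $J\times\mathbb{D}$. In this trivialization the old strands are constant, so they form $J\times P$ for a finite set $P\subset\mathbb{D}$. The arc $\gamma|_J$ is the graph of a smooth path $v:J\to\mathbb{D}\setminus P$, and $v$ is constant on $[c-1,c]$. Put
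$$v_\lambda(s)=v\big(c+\lambda(s-c)\big),\qquad s\in J,\quad\lambda\in[0,1].$$
Each $v_\lambda$ is a smooth path in $\mathbb{D}\setminus P$ that agrees with $v$ on $[c-1,c]$. So its graph, together with $\gamma|_{[s_0,c-1]}$, is a monotone arc over $[s_0,c']$.

For $\lambda=1$ this arc is $\gamma|_{[s_0,c']}$. For $\lambda=0$ it is the continuation of $\gamma|_{[s_0,c]}$ by the constant path. The same construction joins $\gamma'|_{[s_0,c']}$ to the same continuation. The lemma is proved.

\section{Undistorted homeomorphisms with bounded displacement}\label{undist}

In this section $M$ is a closed connected 3-manifold with infinite fundamental group. The following consequence of geometrization and of Agol's theorem~\cite{Ag} is known, see~\cite{AFW}.

\begin{st}\label{cover}
$M$ has a connected orientable finite cover $\widehat M$ with positive first Betti number.
\end{st}

Give $\widehat M$ the lifted metric. Choose a closed connected oriented non-separating surface $S\subset\widehat M$.

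\begin{Prop}\label{knot}
There is a null-homotopic smooth knot $K\subset\widehat M$ such that $h(K)\cap S\neq\emptyset$ for every $h\in\HH(\widehat M)$.
\end{Prop}
\begin{demo}
Let $M_\infty\to\widehat M$ be the infinite cyclic cover dual to $S$, and let $t$ generate its deck group. Denote by $Y_i=t^iY_0$ the lifts of $\widehat M\setminus S$. The kernel of $H_1(Y_0)\to H_1(M_\infty)$ is finitely generated. So there is $m\geq1$ such that every cycle of $Y_0$ that bounds in $M_\infty$ already bounds in the closure of $\bigcup_{|i|<m}Y_i$. This closure is disjoint from $Y_m$.

A null-homotopic knot $L\subset\widehat M$ lifts to a null-homotopic knot $L_0\subset M_\infty$. So the linking number
$$\ell(L)={\rm lk}(L_0,t^mL_0)$$
is defined. It does not depend on the lift or on the orientation of $L$. It is invariant under $\HH(\widehat M)$, because isotopies lift to $M_\infty$ and commute with $t$. If $L\cap S=\emptyset$, we may take $L_0\subset Y_0$, and then $\ell(L)=0$ by the choice of $m$.

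Start with a small unknot disjoint from $S$. Drag a finger of it along a loop whose intersection number with $S$ is $m$, and pass the finger once through the knot. In $M_\infty$ the lift crosses its translate by $t^m$ exactly once. So the resulting null-homotopic knot $K$ has $\ell(K)=\pm1$.
\end{demo}

After a small isotopy, the covering $\widehat M\to M$ is injective on $K$, and hence on a thin closed tubular neighborhood $Q$ of $K$. Write $Q=(\mathbb{R}/\mathbb{Z})\times\{w\in\mathbb{C}:|w|\leq1\}$, with $K=\{w=0\}$. For $\beta\in E$ define $f_\beta$ on the image of $Q$ in $M$ by
$$f_\beta(s,w)=\big(s+\beta(|w|),\ w\big),$$
and let $f_\beta$ be the identity elsewhere. The map $\beta\mapsto f_\beta$ is a homomorphism to $\HH(M)$. Lifting the isotopy $f_{\lambda\beta}$, $\lambda\in[0,1]$, we get an element $\hat f_\beta\in\HH(\widehat M)$. It acts on $Q$ by the same formula.

For $x\in[0,1)$ consider the annulus $A_x=(\mathbb{R}/\mathbb{Z})\times[x,1]\subset Q$. A {\it spanning arc} of $A_x$ is a simple arc that goes from the circle $w=x$ to the circle $w=1$ and meets $\partial A_x$ only at its ends. Its {\it twisting} ${\rm tw}(\gamma)\in\mathbb{R}$ is the increment of a continuous lift of $s$ along it. The map $\hat f_\beta$ preserves $A_x$, and
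\begin{equation}\label{shift}
{\rm tw}(\hat f_\beta(\gamma))={\rm tw}(\gamma)-\beta(x).
\end{equation}

If two spanning arcs are disjoint, their twistings differ by less than $1$. Indeed, in the universal cover of $A_x$ a lift of one arc lies between two consecutive lifts of the other.

Let $U$ and $U'$ be open neighborhoods, with disjoint closures, of $S$ and of a parallel copy of $S$. Let $\eta>0$ be the distance between $U$ and $U'$.

\begin{Prop}\label{span}
For every $h\in\HH(\widehat M)$, each of the sets $h(U)$ and $h(U')$ contains a spanning arc of $A_x$.
\end{Prop}
\begin{demo}
The parallel copy is ambient isotopic to $S$, so it is enough to consider $U$. Suppose that no component of the relatively open set $h(U)\cap A_x$ meets both boundary circles. Then the compact set $h(S)\cap A_x$ is a disjoint union of compact sets $F_0$ and $F_1$, where $F_0$ misses the circle $w=1$ and $F_1$ misses the circle $w=x$.

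Take a smooth function on $A_x$ that equals $0$ on $F_0\cup\{w=x\}$ and $1$ on $F_1\cup\{w=1\}$. A regular level between $0$ and $1$ separates the boundary circles. So it contains an essential simple closed curve, and this curve misses $h(S)$. It is ambient isotopic to $K$ in $\widehat M$, which contradicts Proposition~\ref{knot}.

Thus some component meets both circles. It is open in $A_x$ and connected, so it contains a spanning arc.
\end{demo}

\begin{Prop}\label{lower}
Suppose that $\hat f_\beta=g_1\cdots g_n$, $n\geq1$, where each $g_i\in\HH(\widehat M)$ moves points less than $\eta$. Then $\|\beta\|_\infty\leq2n$.
\end{Prop}
\begin{demo}
Fix $x\in[0,1)$. Put $h_0={\rm id}$ and $h_i=g_1\cdots g_i$. By Proposition~\ref{span} there are spanning arcs $\gamma_i\subset h_i(U)$ of $A_x$. We may take $\gamma_n=\hat f_\beta(\gamma_0)$.

Both $U$ and $g_{i+1}(U)$ are disjoint from $U'$. Hence both $\gamma_i$ and $\gamma_{i+1}$ are disjoint from $h_i(U')$, which contains a spanning arc. It follows that $|{\rm tw}(\gamma_{i+1})-{\rm tw}(\gamma_i)|<2$. Summing over $i$ and using~(\ref{shift}), we get $|\beta(x)|<2n$.
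\end{demo}

{\bf Proof of Theorem~\ref{second}.}

The image of $Q$ in $M$ is null-homotopic. So its preimage in the universal cover is a disjoint union of isometric compact solid tori. The lift of the isotopy $f_{\lambda\beta}$ preserves each of them and fixes all other points. This proves 1).

Choose $\eps$ so small that Statement~\ref{MRst} holds and that every small element of $\HH(M)$ has a lift in $\HH(\widehat M)$ moving points less than $\eta$. The second requirement can be met because $\HH(M)$ is locally contractible~\cite{EK}.

We have $f_\beta=(f_{\beta/n})^n$, and $f_{\beta/n}$ is small once $n$ exceeds a fixed multiple of $\|\beta\|_\infty$. This gives the upper bound in 2).

For the lower bound, write $f_\beta$ as a product of $n=|f_\beta|_\eps$ small elements and lift each of them. The product of the lifts differs from $\hat f_\beta$ by a deck transformation that lies in $\HH(\widehat M)$. There are finitely many such transformations. So each of them is a product of $n_0$ elements of $\HH(\widehat M)$ moving points less than $\eta$, with $n_0\geq1$ independent of $\beta$. By Proposition~\ref{lower},
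$$\|\beta\|_\infty\leq2\big(|f_\beta|_\eps+n_0\big).$$
Together with Statement~\ref{MRst}, this proves 2).

In a finitely generated subgroup of $\HH(M)$, the word length is at least a positive multiple of $\|\cdot\|_\UU$. Since $f_\beta^N=f_{N\beta}$, the element $f_\beta$ is undistorted for $\beta\neq0$. Finally, if $\beta$ is smooth and constant near $0$ and $1$, then $f_\beta$ is the time-one map of the smooth field $\beta(|w|)\partial_s$. \hfill$\diamond$

\end{document}
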